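\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\begin{document}

\begin{center}
{\Large \bf Mirage cosmology of an unstable probe D3-brane\\[2mm] with the full tachyon potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
We study an unstable probe D3-brane in the ${\rm AdS}_5\times{\rm S}^5$ black brane background without approximating the tachyon potential. For any potential, the tachyon removes the superluminal equation of state at the big bang, except on one line in the plane of solutions. For a class containing all log-concave potentials, each universe has at most one superluminal era, and we find an exact formula for the phase space area of the universes that have one. This area is finite for the $1/\cosh$ potential. In pure AdS we obtain an optimal lower bound on it, and a sharp threshold on the tachyon momentum above which the entire history is subluminal.

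\vskip 0.8cm

Besides its BPS branes, string theory contains D-branes that decay. The decay is driven by an open string tachyon, whose effective action is a Born-Infeld action multiplied by a potential $V(T)$ \cite{action}. The homogeneous tachyon behaves as a fluid that loses its pressure as it rolls \cite{sen}, and the cosmology of this fluid was first examined by Gibbons \cite{gibbons}.

A brane can also acquire a cosmology simply by moving. In the mirage cosmology of Kehagias and Kiritsis \cite{KK}, a light D3-brane travels through a fixed bulk, and its induced metric obeys a Friedmann equation with effective sources. In ${\rm AdS}_5\times{\rm S}^5$ the leading source at early times scales as $a^{-8}$, so that its equation of state is $w=5/3$. Sources with $w>1$ are called superluminal.

Jeong and Kim \cite{JK} found that a tachyon on the probe softens this source. They treated $V$ as a constant, which makes the tachyon momentum a conserved charge, and they left open the evolution once the slope of $V$ matters. Psinas \cite{psinas} added a gauge field in the same approximation. He also saw the softening numerically for an exponential potential and one choice of initial data. Kluso\v{n} \cite{kluson} studied the coupled radial and tachyon motion at large $T$, and noted that the general problem lacks a conserved charge. We know of no result that controls the general solution with the full potential.

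In this letter we remove the approximation and follow every solution from its beginning to its end. We first classify the early-time behavior for an arbitrary potential. We then determine which solutions are subluminal at all times. The main result is the exact formula (\ref{area}) for the phase space area of the remaining solutions. At constant potential this area is infinite, and the decay of the potential makes it finite.

We set the AdS radius to one and use the scale factor $a$ as the radial coordinate. The bulk metric is
\be
ds^2=-A\,dt^2+a^2d\vec x^{\,2}+\frac{da^2}{A}+d\Omega_5^2,\qquad A=a^2-\frac{\mu}{a^2},
\ee
with $\mu=r_0^4\ge0$. The constant dilaton is absorbed in the tension, and the Wess-Zumino term $dT\wedge C_3$ vanishes in this background. The probe action is that of \cite{JK},
\be
S=-T_3\int d^4\xi\;V(T)\sqrt{-\det(\hat g_{\mu\nu}+\partial_\mu T\partial_\nu T)} .
\ee
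We assume only that $V$ is smooth and positive on the real line, and we write $\lambda=-V'/V$. The standard example is
\be
V=\frac{1}{\cosh(T/T_0)},\qquad \lambda=\frac{1}{T_0}\tanh\frac{T}{T_0}. \label{cosh}
\ee

A homogeneous brane moves along a great circle of ${\rm S}^5$, with angle $\varphi$. Its Lagrangian, divided by $T_3$, is
\be
{\cal L}=-a^3V\sqrt{A-(\partial_tT)^2-(\partial_ta)^2/A-(\partial_t\varphi)^2}.
\ee
Let $P$, $p_a$ and $\ell$ be the momenta of $T$, $a$ and $\varphi$. The Hamiltonian $E$ satisfies
\be
E^2=A\,(M^2+\ell^2+Ap_a^2),\qquad M^2\equiv a^6V^2+P^2 . \label{ham}
\ee
We fix the conserved quantities $E>0$ and $\ell$. In terms of $R=Ap_a$ and the parameter $d\tau=A\,dt/E$, Hamilton's equations are
\be
\frac{da}{d\tau}=R,\quad
\frac{dR}{d\tau}=-\frac12\partial_a\big[A(M^2+\ell^2)\big],\quad
\frac{dT}{d\tau}=P,\quad
\frac{dP}{d\tau}=-a^6VV', \label{eom}
\ee
subject to
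\be
R^2+A(M^2+\ell^2)=E^2 . \label{constr}
\ee
These equations are regular at $A=0$, and they continue the motion through the horizon. The tachyon equation printed in \cite{JK} keeps only the $T$ dependence of the kinetic coefficient. This is harmless at constant $V$, but here we need the complete force in (\ref{eom}).

The induced metric is $-d\eta^2+a^2d\vec x^{\,2}$ with $d\eta=AM\,dt/E=M\,d\tau$. A dot will denote $d/d\eta$. Since $H=\dot a/a=R/(aM)$, the constraint is the Friedmann equation
\be
H^2=-1+\frac{\mu}{a^4}+\frac{W(a)}{M^2},\qquad
W=\frac{E^2}{a^2}-\ell^2+\frac{\mu\ell^2}{a^4}. \label{fried}
\ee
The function $W$ is positive on every solution. For $A>0$ this follows from $W/M^2=H^2+A/a^2$, and for $A\le0$ from $W=(E^2-A\ell^2)/a^2$. We write the tachyon velocity as $u=\dot T=P/M=\tanh\psi$, so that $M=a^3V\cosh\psi$. Then (\ref{eom}) gives the usual tachyon fluid equations
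\be
\dot M=3(1-u^2)HM,\qquad \dot\psi=\lambda-3Hu, \label{fluid}
\ee
and differentiating $H=R/(aM)$ gives
\be
\dot H+H^2=-\Big(1+\frac{\mu}{a^4}\Big)\Big(1+\frac{\ell^2}{M^2}\Big)-3(1-u^2)\frac{W}{M^2}<-1 . \label{accel}
\ee

As is customary \cite{KK,BS}, we give each term $\rho$ in (\ref{fried}) its own equation of state through $\dot\rho=-3(1+w)H\rho$. The first two terms are a negative cosmological constant and dark radiation. By (\ref{fluid}), the three terms in $W/M^2$ have, in order,
\be
w=\frac53-2u^2,\qquad w=1-2u^2,\qquad w=\frac73-2u^2 . \label{ws}
\ee
The tachyon thus lowers each value for the stable brane by exactly $2\dot T^2$. A superluminal source is present precisely when
\be
|u|<u_*,\qquad u_*^2=\begin{cases}1/3,&\mu\ell=0,\\ 2/3,&\mu\ell\neq0 .\end{cases} \label{ustar}
\ee
We call a solution subluminal if (\ref{ustar}) never occurs, and superluminal otherwise.

Let us first establish the overall shape of a solution. Put $H=\cot\theta$ with $0<\theta<\pi$. Equation (\ref{accel}) says that $\dot\theta>1$, so every solution lasts a cosmic time less than $\pi$. Since $|\dot T|<1$, the tachyon has a finite limit at both ends. If $H$ stayed bounded near an end, then $a$ and $1/a$ would be bounded there. So would $P$, because $|\dot P|\le a^3|V'|$, and the solution could be extended. Hence $H$ decreases from $+\infty$ to $-\infty$, and $a$ has a single maximum. As $M\ge a^3V$, equation (\ref{fried}) allows $H$ to diverge only if $a\to0$. The bound on $\dot P$ then shows that $P$ also has finite limits. We denote the values of $T$ and $P$ at the big bang by $T_b$ and $Q$, and we write $V_b=V(T_b)$.

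These two numbers label the solutions. On the expanding branch we can use $a$ as the time,
\be
\frac{dT}{da}=\frac{P}{R},\qquad \frac{dP}{da}=-\frac{a^6VV'}{R},\qquad R=\sqrt{E^2-A(M^2+\ell^2)} . \label{atime}
\ee
For $(T,P)$ in a bounded set and small $a$, we have $R\ge E/2$, and both $|A|P^2/R^2$ and $Aa^6$ are bounded. Also $\partial_PR=-AP/R$ and $\partial_TR=-Aa^6VV'/R$. The right sides of (\ref{atime}) and their first derivatives in $(T,P)$ are therefore bounded uniformly as $a\to0$. Picard iteration from $a=0$ gives exactly one solution for each $(T_b,Q)$, with continuously differentiable dependence on these data. The system (\ref{atime}) has zero divergence in $(T,P)$, so $dT\,dP=dT_b\,dQ$ at every $a$. This is the canonical measure on the space of histories \cite{GHS}, and ``area'' will always refer to it.

If $Q\ne0$, then $M\to|Q|$ and $|u|\to1$ at the big bang. If $Q=0$, then (\ref{atime}) gives $P=O(a^7)$, so $u=O(a^4)$ and $M\simeq a^3V_b$. Substituting in (\ref{fried}), we find as $a\to0$
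\be
H^2\simeq\left\{\begin{array}{lll}
E^2/(Q^2a^2), & w\to-1/3, & \quad Q\neq0,\ \mu=0,\\
\mu(1+\ell^2/Q^2)/a^4, & w\to1/3, & \quad Q\ne0,\ \mu>0,\\
E^2/(V_b^2a^8), & w\to5/3, & \quad Q=0,\ \mu\ell=0,\\
\mu\ell^2/(V_b^2a^{10}), & w\to7/3, & \quad Q=0,\ \mu\ell\ne0,
\end{array}\right.
\ee
where $w$ belongs to the dominant term. We have proved the following.

{\sl For any potential, every solution decelerates and runs from a big bang to a big crunch in a time less than $\pi$. The solutions form the plane $(T_b,Q)$, and the beginning is free of superluminal sources if and only if $Q\neq0$.}

The softening of \cite{JK} therefore holds wherever the tachyon sits on its potential, outside a set of zero area. It includes a tachyon released from rest at a finite scale factor and at $T\ne0$ on the potential (\ref{cosh}). Indeed, if $P=0$ and $T>0$ at some time, then toward the past $P$ decreases and $T$ increases, so $Q<0$. The case $T<0$ is symmetric. At constant potential a tachyon at rest would have $Q=0$.

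A subluminal beginning does not exclude a superluminal era later on. To control the whole history we assume from now on that
\be
(V^{-1/3})''+V^{-1/3}\ge0,\qquad\text{that is,}\qquad \lambda'+\tfrac13\lambda^2+3\ge0 . \label{cond}
\ee
This holds for every log-concave potential, meaning $\lambda'\ge0$. Examples are (\ref{cosh}) and the Gaussian.

Consider a time at which $\dot\psi=0$ and $u\ne0$. There $H=\lambda/(3u)$, so $H^2\ge\lambda^2/9$. Differentiating (\ref{fluid}) and using (\ref{accel}), we get
\be
\frac{\ddot\psi}{u}=\lambda'-3\dot H>\lambda'+3+3H^2\ge\lambda'+3+\tfrac13\lambda^2\ge0 . \label{min}
\ee
Every nonzero stationary value of $|u|$ is thus a strict local minimum, and $|u|$ has no positive local maximum. It follows that the times with $|u|<u_*$ form an interval, and that any nonzero stationary value of $|u|$ is its global minimum. A subluminal solution does have such a stationary point, since $|u|\to1$ at the big bang and, by time reversal, at the big crunch. Hence:

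{\sl Under (\ref{cond}), each solution has at most one superluminal era. It has none if and only if it passes through a point with $3Hu=\lambda(T)$ and $|u|\ge u_*$.}

Condition (\ref{cond}) is the weakest one that excludes positive local maxima of $|u|$ in all these backgrounds. For $\mu=\ell=0$, any values of $T$, $H$ and $|u|<1$ occur on some solution, with $a$ fixed by (\ref{fried}). At a stationary point,
\be
\frac{\ddot\psi}{u}=\lambda'+3(4-3u^2)\Big(1+\frac{\lambda^2}{9u^2}\Big).
\ee
If (\ref{cond}) fails at some $T$, this is negative for $|u|$ close to one.

We can now compute the area ${\cal A}$ of the superluminal solutions without solving the equations. The method is to count trajectories by their flux through a surface that they cross only once. It is familiar from reaction rate theory \cite{wigner} and from the cosmological measure problem \cite{GHS}, and the new input is (\ref{min}).

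Consider the entry surface, on which $|u|=u_*$ and $d|u|/d\eta<0$. A superluminal solution with $Q\ne0$ starts at $|u|=1$, so its superluminal era begins at a point with $|u|=u_*$. The crossing is transversal, for otherwise (\ref{min}) would make this point a strict minimum. Conversely, every point of the entry surface begins a superluminal era, and no solution has two. Apart from the line $Q=0$, the superluminal solutions are therefore in one-to-one correspondence with the points of the entry surface.

The flow (\ref{eom}) has zero divergence in $(a,R,T,P)$ and conserves the left side of (\ref{constr}). It therefore preserves the measure
\be
d\nu=\frac{da\,dT\,dP}{|R|}
\ee
on the constraint surface. The flux of $d\nu$ through a surface of constant $a$ is $dT\,dP$. By the divergence theorem along tubes of trajectories, ${\cal A}$ equals the flux through the entry surface.

Let $\gamma_*=(1-u_*^2)^{-1/2}$. On $|u|=u_*$ we have $M=\gamma_*a^3V$ and $H=\pm h$, where
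\be
h^2(a,T)=-1+\frac{\mu}{a^4}+\frac{W(a)}{\gamma_*^2a^6V(T)^2}.
\ee
Wherever $h^2\ge0$ we have $W>0$, and since $dW/da<0$,
\be
a\,\partial_a(1+h^2)\le-4(1+h^2). \label{mono}
\ee
Moreover $h^2\to+\infty$ as $a\to0$ and $h^2\to-1$ as $a\to\infty$. So $h^2$ has a single zero $a_m(T)$, and the allowed range is $0<a\le a_m(T)$.

The surface $u=\pm u_*$ is the zero set of $g=P\mp u_*\gamma_*a^3V$, and on it $dg/d\tau=M^2\dot\psi$. Using $|R|=aMh$, its flux element is
\be
\frac{M^2|\dot\psi|}{|R|}\,da\,dT=\gamma_*Va^2\,\frac{|\lambda-3Hu|}{h}\,da\,dT .
\ee
Over each $(a,T)$ lie four points, with $u=\pm u_*$ and $H=\pm h$. We keep those with $u\dot\psi<0$. Writing $x_+=\max(x,0)$, their values of $|\dot\psi|$ add up to
\be
\sum_{H=\pm h}\big[(3u_*H-\lambda)_++(3u_*H+\lambda)_+\big]=2\max(3u_*h,|\lambda|).
\ee
This gives the main result. {\sl For every potential obeying (\ref{cond}), and for all $E>0$, $\mu\ge0$ and $\ell$, the superluminal solutions occupy the area}
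\be
{\cal A}=2\gamma_*\int_{-\infty}^{\infty}dT\;V(T)\int_0^{a_m(T)}da\;a^2\max\Big(3u_*,\frac{|\lambda(T)|}{h(a,T)}\Big). \label{area}
\ee
The derivation works for any $0<u_*<1$. Through (\ref{ws}), it therefore also gives the distribution of the largest $w$ reached during a history.

At constant potential the integrand is independent of $T$, and ${\cal A}$ is infinite. Suppose instead that $V\le1$. The equation $h(a_m,T)=0$ implies
\be
1\le\frac{\mu}{a_m^4}+\frac{E^2}{a_m^8V^2}+\frac{\mu\ell^2}{a_m^{10}V^2}.
\ee
One of the three terms is at least $1/3$, so $a_m\le CV^{-1/4}$ with $C$ independent of $T$. Integrating (\ref{mono}) gives $h^2\ge(a_m/a)^4-1$, so $\int_0^{a_m}a^2da/h$ is at most a constant times $a_m^3$. Therefore
\be
{\cal A}\le C'\int_{-\infty}^\infty(1+|\lambda|)\,V^{1/4}\,dT .
\ee
Let us call $V$ a decaying potential if it is log-concave, has maximum $1$, and vanishes as $T\to\pm\infty$. Such a potential falls at least exponentially. It also obeys $\int|\lambda|V^{1/4}dT=8$, this integral being four times the total variation of $V^{1/4}$. {\sl For every decaying potential, including (\ref{cosh}), all solutions outside a set of finite area are subluminal from the big bang to the big crunch.}

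As an application we take $\mu=\ell=0$, where the $E^2$ term is the only mirage source. Now $u_*=1/\sqrt3$ and $\gamma_*=\sqrt{3/2}$, and (\ref{fried}) and (\ref{accel}) become
\be
a^4=\frac{E\sin\theta}{V\cosh\psi},\qquad \dot\theta=4-3u^2 . \label{pure}
\ee
The lifetime is thus at least $\pi/4$, which is the value for a stable brane. Changing variables from $a$ to $\theta$ in (\ref{area}) gives
\be
{\cal A}=\frac{(\gamma_*E^3)^{1/4}}{2}\int_{-\infty}^\infty dT\;V^{1/4}\int_0^{\pi/2}d\theta\;\sin^{3/4}\theta\;\max\big(\sqrt3\cot\theta,|\lambda|\big).
\ee
The maximum lies between $|\lambda|$ and $|\lambda|+\sqrt3\cot\theta$. For a decaying potential it follows that
\be
2B\big(\tfrac78,\tfrac12\big)<\frac{\cal A}{(\gamma_*E^3)^{1/4}}<2B\big(\tfrac78,\tfrac12\big)+\frac{2}{\sqrt3}\int V^{1/4}dT, \label{bounds}
\ee
where $B$ is the beta function. For (\ref{cosh}) the last integral equals $B(\frac18,\frac12)\,T_0$. {\sl No decaying potential can reduce ${\cal A}$ below the left side of (\ref{bounds}). This bound is optimal, since (\ref{cosh}) approaches it as $T_0\to0$.}

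We can also bound how long the superluminal era lasts. Since $d\eta=M\,d\tau$, its duration integrated over $dT_b\,dQ$ is the volume of the region $|u|<u_*$ in the measure $M\,d\nu$. By (\ref{pure}),
\be
M\,d\nu=\tfrac14\big(E^3V\cosh\psi\,\sin^3\theta\big)^{1/4}\,dT\,d\psi\,d\theta .
\ee
We integrate this over $|\psi|<\psi_*=\frac12\ln(2+\sqrt3)$, use $\cosh\psi\le\gamma_*$, and divide by the lower bound on ${\cal A}$. The mean duration among the superluminal solutions then satisfies
\be
\langle\Delta\eta\rangle<\frac{\psi_*}{4}\int V^{1/4}dT .
\ee
For (\ref{cosh}) this is less than $1.6\,T_0$, whatever the energy and the AdS radius. A stable brane, by contrast, is superluminal for its whole life.

In the same background we can decide from $(T_b,Q)$ alone whether a solution is subluminal. Let $V$ be log-concave and take $Q>0$. Negative $Q$ is treated by reflecting $T$. While $u>0$, define
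\be
y=\frac{P^4}{E^3V}=G(u)\sin^3\theta,\qquad G(u)=\frac{u^4}{\sqrt{1-u^2}},
\ee
where the second form of $y$ follows from (\ref{pure}). The function $G$ is increasing, and $G_*=G(u_*)=1/(3\sqrt6)$. Equations (\ref{eom}) and (\ref{pure}) reduce to
\be
\frac{dT}{d\theta}=\frac{u}{4-3u^2},\qquad \frac{d\ln y}{d\theta}=\frac{\lambda(T)}{u},\qquad u=G^{-1}\Big(\frac{y}{\sin^3\theta}\Big). \label{coop}
\ee
This system is regular at $\theta=0$, where $u=1$, $T=T_b$ and $y=q\equiv Q^4/(E^3V_b)$. A solution is subluminal exactly when $y\ge G_*\sin^3\theta$ for all $\theta$.

In (\ref{coop}), the first right side increases with $y$ and the second is nondecreasing in $T$. Kamke's comparison theorem \cite{kamke} states that for such a system two solutions that are initially ordered in both variables remain ordered. Raising $T_b$ or $q$ thus keeps a subluminal solution subluminal. By continuous dependence on the data, the subluminal values of $q$ at fixed $T_b$ form a closed set. As long as $u\ge u_*$, we have
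\be
T_b+\frac{\theta}{k}\le T\le T_b+\theta,\qquad 1\le\frac1u\le\sqrt3,\qquad k=3\sqrt3 . \label{apriori}
\ee
Hence $|d\ln y/d\theta|$ is bounded independently of $q$ during that time. Large $q$ is therefore subluminal, while small $q$ fails by $\theta=\pi/2$. {\sl There is a nonincreasing function $q_c(T_b)>0$ such that a solution with $Q>0$ is subluminal if and only if}
\be
Q^4\ge E^3\,V_b\,q_c(T_b).
\ee

Suppose that the tachyon starts at the top of the potential or downhill from it, so that $\lambda(T_b)\ge0$. While $u\ge u_*$, equation (\ref{apriori}) gives $\lambda(T_b+\theta/k)\le d\ln y/d\theta\le\sqrt3\,\lambda(T_b+\theta)$. Integrating the upper estimate gives a necessary condition for $y\ge G_*\sin^3\theta$. The lower estimate gives a sufficient one, because it prevents a first time at which $u=u_*$. Together they yield
\be
\max_{0\le\theta\le\pi}\sin^3\theta\left[\frac{V(T_b+\theta)}{V_b}\right]^{\sqrt3}
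\le\frac{q_c(T_b)}{G_*}\le
\max_{0\le\theta\le\pi}\sin^3\theta\left[\frac{V(T_b+\theta/k)}{V_b}\right]^{k}.
\ee
At constant potential both sides equal one. For (\ref{cosh}) with $T_b=0$ and $T_0\le1$, both lie between positive constant multiples of $T_0^3$. To see this, put $\theta=T_0$ on the left and use $\sin\theta\le\theta$ on the right. The critical momentum is then of order $(ET_0)^{3/4}$. When the AdS radius is large in string units, $T_0\ll1$, this is far below the value of order $E^{3/4}$ obtained at constant potential.

The results above needed no additional conserved charge, and no meromorphic one exists. Take $\mu=\ell=0$ and an analytic $V$ with $V(0)=1$, $V'(0)=0$ and $V''(0)=-m^2<0$. Along the solution $T=P=0$, the normal variational equation is $\delta\ddot T+3H\delta\dot T-m^2\delta T=0$. In the variable $x=a^8/E^2=\sin^2\theta$ it reads
\be
x(1-x)\frac{d^2\delta T}{dx^2}+\frac{7-11x}{8}\,\frac{d\,\delta T}{dx}-\frac{m^2}{64}\,\delta T=0 .
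\ee
This hypergeometric equation has exponent differences $\frac18$, $\frac12$ and $\sigma=\frac18\sqrt{9-4m^2}$. By Kimura's theorem \cite{kimura}, its differential Galois group has a solvable identity component only in three cases: one of $\pm\frac18\pm\frac12\pm\sigma$ is an odd integer, two of the differences are half odd integers, or all three are rational with denominators at most five. None occurs, since $\sigma$ is imaginary or $0\le\sigma<\frac38$. The complex trajectory is a finite branched cover of the $x$ sphere, and passing to it leaves the identity component unchanged. The theorem of Morales and Ramis \cite{MR} says that this component is abelian if the system is Liouville integrable by meromorphic functions near the trajectory. So (\ref{ham}) has no second independent meromorphic integral there, for any $T_0$ in (\ref{cosh}).

We should point out the limits of these results. They are exact statements about the homogeneous probe action, and they do not include back reaction, gauge fields, or a four-form coupling independent of the tachyon. They also refer to the induced metric, as in \cite{KK,JK}. In the metric $\hat g_{\mu\nu}+\partial_\mu T\partial_\nu T$ that appears in the determinant, the proper time is $\sqrt{1-u^2}\,d\eta$, and the squared Hubble rate is
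\be
\frac{H^2}{1-u^2}=\frac{R^2}{a^8V^2}.
\ee
Since $R\ge E/2$ near the big bang, this diverges at least as $a^{-8}$ for every $Q$ and every potential. The softening is thus seen only by matter that couples to the induced metric. Whether it survives inhomogeneous perturbations remains to be studied.

\begin{thebibliography}{99}
\bibitem{action} M.~R.~Garousi, Nucl. Phys. B {\bf 584} (2000) 284, hep-th/0003122; E.~A.~Bergshoeff, M.~de Roo, T.~C.~de Wit, E.~Eyras and S.~Panda, JHEP {\bf 0005} (2000) 009, hep-th/0003221.
\bibitem{sen} A.~Sen, JHEP {\bf 0204} (2002) 048, hep-th/0203211; JHEP {\bf 0207} (2002) 065, hep-th/0203265.
\bibitem{gibbons} G.~W.~Gibbons, Phys. Lett. B {\bf 537} (2002) 1, hep-th/0204008.
\bibitem{KK} A.~Kehagias and E.~Kiritsis, JHEP {\bf 9911} (1999) 022, hep-th/9910174.
\bibitem{JK} D.~H.~Jeong and J.~Y.~Kim, Phys. Rev. D {\bf 72} (2005) 087503, hep-th/0502130.
\bibitem{psinas} A.~Psinas, JHEP {\bf 0601} (2006) 138, hep-th/0509001; hep-th/0609169.
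\bibitem{kluson} J.~Kluso\v{n}, ``Non-BPS Dp-brane in Dk-brane background,'' hep-th/0501010.
\bibitem{BS} T.~Boehm and D.~A.~Steer, ``Perturbations on a moving D3-brane and mirage cosmology,'' hep-th/0206147.
\bibitem{GHS} G.~W.~Gibbons, S.~W.~Hawking and J.~M.~Stewart, Nucl. Phys. B {\bf 281} (1987) 736; G.~W.~Gibbons and N.~Turok, hep-th/0609095. For tachyon cosmology see G.~W.~Gibbons, Class. Quant. Grav. {\bf 20} (2003) S321, hep-th/0301117.
\bibitem{wigner} E.~Wigner, Trans. Faraday Soc. {\bf 34} (1938) 29.
\bibitem{kamke} E.~Kamke, Acta Math. {\bf 58} (1932) 57.
\bibitem{kimura} T.~Kimura, Funkcial. Ekvac. {\bf 12} (1969) 269.
\bibitem{MR} J.~J.~Morales-Ruiz and J.-P.~Ramis, Methods Appl. Anal. {\bf 8} (2001) 33.
\end{thebibliography}

\end{document}
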